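\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
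\newcommand{\vR}{\vec R}
\newcommand{\vchi}{\vec\chi}
\newcommand{\vphi}{\vec\phi}
\newcommand{\vlam}{\vec\lambda}
\newcommand{\wtH}{\widetilde H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Lipschitz Hardness\\ for Multi-Species Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Sellke showed that no algorithm with dimension-free Lipschitz dependence on the disorder can optimize a multi-species spherical spin glass beyond an explicit energy $\ALG$. We give a short proof of this theorem in its full generality. Gaussian integration by parts writes the expected energy as an inner product between the output and an Onsager-corrected gradient, and also determines the correlation function of this gradient. The Cauchy--Schwarz inequality then produces the formula for $\ALG$. The proof is non-asymptotic and uses no overlap gap property, net argument or random matrix theory. In a separate section we also shorten the proof for the wider class of overlap concentrated algorithms.
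\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hamiltonian of a multi-species spherical spin glass is a Gaussian polynomial on a product of high-dimensional spheres. Maximizing it is a basic non-convex random optimization problem, and efficient algorithms are believed to stop short of the true maximum in general.

Huang and Sellke \cite{HS23} located the stopping point for algorithms that are Lipschitz in the disorder, a class which covers gradient descent, Langevin dynamics and approximate message passing (AMP) on bounded time scales. Their main theorem says that such algorithms exceed a variational value $\ALG$ only with exponentially small probability. It allows odd interactions, external fields and non-convex covariances. The proof establishes a \emph{branching overlap gap property} (OGP): above energy $\ALG$, a hierarchically correlated family of Hamiltonians admits no densely branching ultrametric tree of solutions.

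This paper proves the same theorem by a second moment computation involving only two correlated copies of the disorder. To any Lipschitz algorithm we attach a \emph{cavity field}, and we show that its covariance obeys the rule familiar from the state evolution of AMP. The functional defining $\ALG$ turns out to be the Cauchy--Schwarz bound for the inner product of this field with the output.

\subsection{The Model and the Hardness Theorem}

We work in the setting of \cite{HS23}. Let $\sS=\{1,\dots,r\}$ be the set of species. The coordinates $\{1,\dots,N\}$ are split into blocks $(\cI_s)_{s\in\sS}$ with $|\cI_s|/N\to\lambda_s>0$, and $s(i)$ is the species of $i$. Writing $\bx_s$ for the block of $\bx\in\R^N$ indexed by $\cI_s$, set
\[
R_s(\bx,\by)=\frac{\la\bx_s,\by_s\ra}{\lambda_sN},\qquad \vR=(R_s)_{s\in\sS},\qquad
\cB_N=\{\bx\in\R^N: R_s(\bx,\bx)\le1\ \ \forall s\in\sS\}.
\]
The model is specified by fields $h_s\ge0$ and symmetric tensors $\Gamma^{(k)}=(\gamma_{s_1,\dots,s_k})$, $k\ge2$, with nonnegative entries and $\sum_k2^k\|\Gamma^{(k)}\|_\infty<\infty$. The disorder $\bg=(g_{i_1,\dots,i_k})$ consists of i.i.d.\ standard Gaussians, indexed by $k\ge 2$ and $i_1,\dots,i_k\le N$. With $\bh=(h_{s(i)})_{i\le N}$, the Hamiltonian is
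\[
H_N(\bx)=\la\bh,\bx\ra+\wtH_N(\bx),\qquad \wtH_N(\bx)=\la\bg,\Psi(\bx)\ra,\qquad
\Psi(\bx)_{i_1,\dots,i_k}=\frac{\gamma_{s(i_1),\dots,s(i_k)}}{N^{(k-1)/2}}\,x_{i_1}\cdots x_{i_k}.
\]
Its covariance is
\begin{equation}\label{eq:cov}
\la\Psi(\bx),\Psi(\by)\ra=N\xi(\vR(\bx,\by)),\qquad
\xi(\vec a)=\sum_{k\ge2}\sum_{s_1,\dots,s_k}\gamma_{s_1,\dots,s_k}^2\prod_{j=1}^k\lambda_{s_j}a_{s_j}.
\end{equation}
Put $\xi^s=\lambda_s^{-1}\partial_s\xi$. The threshold is
\begin{equation}\label{eq:alg}
\ALG=\sup_{q_0,p,\Phi}\ \sum_{s\in\sS}\lambda_s\left[h_s\sqrt{\Phi_s(q_0)}+\int_{q_0}^1\sqrt{\Phi_s'(q)\,\big(p\cdot(\xi^s\circ\Phi)\big)'(q)}\ \de q\right].
\end{equation}
Here $q_0\in[0,1]$, and $p,\Phi_1,\dots,\Phi_r:[q_0,1]\to[0,1]$ range over increasing $C^1$ functions with $\la\vlam,\Phi(q)\ra=q$.

An \emph{algorithm} is a measurable map $\bg\mapsto\cA(\bg)\in\cB_N$. It is \emph{$\tau$-Lipschitz} if $\|\cA(\bg)-\cA(\bg')\|\le\tau\|\bg-\bg'\|$ for all $\bg,\bg'$, where both norms are $\ell^2$ norms and the right side may be infinite. We abbreviate the energy $H_N(\cA(\bg))$ to $H_N(\cA)$. The following is the main theorem of \cite{HS23}.

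\begin{theorem}[{\cite[Theorem 1]{HS23}}]\label{thm:main}
For all $\tau,\eps>0$ there are $c=c(\eps,\tau)>0$ and $N_0$ such that for $N\ge N_0$ and every $\tau$-Lipschitz algorithm $\cA$,
\[
\P\big[H_N(\cA)/N\ge\ALG+\eps\big]\le e^{-cN}.
\]
\end{theorem}

We prove it in a quantitative form.

\begin{theorem}\label{thm:quant}
There are $C,c>0$, depending only on the model, with the following property. Let $1\le\tau\le\sqrt N$ and
\begin{equation}\label{eq:delta}
\delta=\frac{\tau}{\sqrt N}+\max_{s\in\sS}\left|\frac{|\cI_s|}{N}-\lambda_s\right|.
\end{equation}
Then for every $\tau$-Lipschitz algorithm $\cA$ and every $\eps\in(0,1]$,
\[
\P\big[H_N(\cA)/N>\ALG+C\delta^{1/4}+\eps\big]\le\exp(-c\eps^2N/\tau^2).
\]
\end{theorem}

Since $\delta\to0$ for fixed $\tau$, Theorem~\ref{thm:main} follows by applying this with $\max(\tau,1)$ and $\min(\eps/2,1)$. The whole proof consists of Proposition~\ref{prop:deriv} and Section~\ref{sec:main}.

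Huang and Sellke also extend their theorem beyond Lipschitz algorithms. For $t\in[0,1]$, call $(\bg,\bg')$ \emph{$t$-correlated} if it has the law of $(\bg,t\bg+\sqrt{1-t^2}\,\bg'')$, with $\bg''$ an independent copy of $\bg$. The \emph{correlation function} of $\cA$ is
\begin{equation}\label{eq:chi}
\vchi(t)=\E\,\vR(\cA(\bg),\cA(\bg')),\qquad (\bg,\bg')\ \text{$t$-correlated}.
\end{equation}
The algorithm is \emph{$(\eta,\nu)$-overlap concentrated} if $\P[\|\vR(\cA(\bg),\cA(\bg'))-\vchi(t)\|_\infty\ge\eta]\le\nu$ for every $t$.

\begin{theorem}\label{thm:oc}
For every $\eps>0$ there are $\eta,c,N_0>0$ such that for $N\ge N_0$, $\nu\in[0,1]$ and every $(\eta,\nu)$-overlap concentrated algorithm $\cA$,
\[
\P\big[H_N(\cA)/N\ge\ALG+\eps\big]\le e^{-cN}+2\nu^c.
\]
\end{theorem}

This is \cite[Theorem 5]{HS23}.\footnote{The statement there has no factor $2$. Halving $c$ removes this factor once $\nu\le4^{-1/c}$. Both proofs end with an inequality of the form \eqref{eq:last}, which is informative only for small $\nu$.} Such algorithms need not be continuous, so our main argument does not apply to them. For completeness, Section~\ref{sec:oc} proves Theorem~\ref{thm:oc} by a shortened branching OGP argument. That section plays no role in Theorems~\ref{thm:main} and~\ref{thm:quant}. We do not revisit the description of the maximizers of \eqref{eq:alg} in \cite{HS23}, or the algorithm attaining $\ALG$ in \cite{HS24}.

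\subsection{The Cavity Field as a Replacement for the Branching OGP}

The proof of Theorem~\ref{thm:main} in \cite{HS23} occupies Sections 2 and 3 and Appendices A and B of that paper. It runs the algorithm on a tree of correlated inputs, compares four versions of the resulting constrained maximum, and uses uniform concentration to split this maximum into one-step problems. Each step is Taylor expanded to a quadratic multi-species model with a random field. The ground state of that model is found from the free probability bounds of \cite{BBvH23} and a further recursion. None of these steps appears in our proof of Theorem~\ref{thm:main}.

Here is the argument for one species and no external field. Define the cavity field $\bZ\in\R^N$ by
\[
Z_i(\bg)=\partial_i\wtH_N(\cA(\bg))-\Div_{\bg}\big[(\partial_i\Psi)(\cA(\bg))\big].
\]
Integration by parts gives
\[
\E\wtH_N(\cA)=\E\la\cA,\bZ\ra,\qquad \tfrac1N\E\la\bZ(\bg),\bZ(\bg')\ra=t\,\xi'(\chi(t))+o(1)
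\]
for $t$-correlated inputs. The first identity is exact, and the Lipschitz assumption controls the error in the second. Now reveal $\bg$ along a Brownian motion. The conditional expectations of $\cA$ and $\bZ$ are martingales, with mean square norms $N\chi(t)$ and about $Nt\xi'(\chi(t))$ at time $t$. Cauchy--Schwarz on their increments gives
\[
\tfrac1N\E\wtH_N(\cA)\le\sum\sqrt{\Delta\chi\cdot\Delta\big(t\,\xi'(\chi)\big)}+o(1).
\]
This is a Riemann sum for the integral in \eqref{eq:alg}, with $p=\chi^{-1}$. A concentration inequality turns the bound on the mean into a tail bound.

\subsection{Related Work}

The OGP was introduced by Gamarnik and Sudan \cite{GS17}. Its branching form, together with the correlation function, overlap concentration and the choice $p=\chi^{-1}$, comes from \cite{HS21}, which treats even single-species models by interpolation. To our knowledge, all previous proofs of sharp Lipschitz thresholds in this area build on the branching OGP. This includes the recent work of Huang, Sellke and Sun \cite{HSS26} on projection pursuit, which combines it with stochastic control, and that of Montanari and Subag \cite{MS26} on random polynomial equations. For pure spherical models, Sellke \cite{Sel25} proved low-degree hardness by a reduction to Lipschitz algorithms. The free energy of non-convex multi-species spherical models is the subject of recent work by Chen and Mourrat \cite{CM26}; we need no information about it.

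Algorithms reaching $\ALG$ were developed in \cite{Sub21,Mon21,AMS21,HS24}. In the incremental AMP of \cite{Mon21,AMS21}, the energy is computed by pairing the martingale increments of the iterates with those of their fields. Our proof recovers this structure for an arbitrary Lipschitz algorithm. Writing the Onsager correction as a divergence is standard for non-separable AMP \cite{BMN20}. The variance formula for a Gaussian divergence is classical in Malliavin calculus \cite[Section 1.3]{Nua06}, and Bellec and Zhang \cite{BZ21} have applied it to high-dimensional estimators.

Among our auxiliary statements, Lemma~\ref{lem:riemann} plays the role of \cite[Lemma 3.6]{HS23}, and the gradient bound in Proposition~\ref{prop:deriv} is of a standard kind, see e.g.\ \cite{BGJ20}. Section~\ref{sec:oc} follows the plan of \cite{HS21,HS23}, including the uniform concentration idea of Subag \cite{Sub18}. What changes there is that Appendix A of \cite{HS23} is replaced by a polar decomposition, and the Taylor expansion and Appendix B by one Gaussian comparison in the style of Chevet \cite{Che78}.

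\subsection{Notation and Preliminaries}

We write $\|\cdot\|$ for the $\ell^2$ norm of a vector, matrix or tensor, and $\|\cdot\|_{\mathrm{op}}$ for the operator norm. The subscript $s$ always refers to a species, $i,j,l$ to single coordinates of $\R^N$, and $\alpha,\beta$ to coordinates of $\bg$. Unless stated otherwise, $C,c>0$ may change from line to line and depend only on $\vlam$, $(h_s)$ and an upper bound for $\sum_k2^k\|\Gamma^{(k)}\|_\infty$. In particular $\Lambda=\sum_kk^2\|\Gamma^{(k)}\|_\infty$ is at most $C$, as are the derivatives of $\xi$ of order at most $3$ on $[-1,1]^{\sS}$.

Besides integration by parts, we use three textbook facts. In the first two, $\bg$ is a finite-dimensional standard Gaussian vector and $\theta\in\R$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} \emph{Concentration} \cite[Chapters 3 and 5]{BLM13}. If $f$ is $L$-Lipschitz, then $X=f(\bg)$ satisfies $\Var X\le L^2$ and $\E e^{\theta(X-\E X)}\le e^{\theta^2L^2/2}$. The same holds if $X$ is the maximum of a continuous Gaussian process, not necessarily centered, on a compact set, with all variances at most $L^2$.
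\item\label{G2} \emph{Maurey--Pisier} \cite[Theorem 2.2]{Pis86}. If $f$ is smooth and $f(\bg)$ is integrable, then
\[
\E e^{\theta(f(\bg)-\E f(\bg))}\le\E\exp\big(\pi^2\theta^2\|\nabla f(\bg)\|^2/8\big).
\]
\item\label{G3} \emph{Sudakov--Fernique} \cite[Theorem 2.2.3]{AT07}. If $X,Y$ are continuous centered Gaussian processes on a compact set with $\E(X_a-X_{a'})^2\le\E(Y_a-Y_{a'})^2$ for all $a,a'$, then $\E\max X\le\E\max Y$.
\end{enumerate}

\begin{proposition}\label{prop:deriv}
\begin{enumerate}[label=(\alph*)]
\item For $\bw\in\ell^2$ let $\Psi_{\bw}(\bx)=\la\bw,\Psi(\bx)\ra$. For $\bx\in\cB_N$ and $j\in\{0,1,2\}$,
\[
\|\nabla^j\Psi_{\bw}(\bx)\|\le\Lambda N^{(1-j)/2}\|\bw\|.
\]
\item Almost surely the series over $k$ defining $\wtH_N$ converges in $C^1(\cB_N)$. Moreover $M=\max_{\cB_N}\|\nabla\wtH_N\|$ satisfies $\E M\le3\Lambda\sqrt N$ and $\E e^{aM^2}\le e^{CaN}$ for $0\le a\le c$.
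\end{enumerate}
\end{proposition}

\begin{proof}
(a) The degree $k$ part of $\Psi_{\bw}$ is $\la T,\bx^{\otimes k}\ra$ for a tensor with $\|T\|\le N^{-(k-1)/2}\|\Gamma^{(k)}\|_\infty\|\bw\|$. Its $j$-th derivative is a sum of at most $k^j$ contractions of $T$ with $k-j$ copies of $\bx$. Each has norm at most $N^{(k-j)/2}\|T\|$. Now sum over $k$.

(b) Suppose first that only one $\Gamma^{(k)}$ is nonzero. Then $M$ is the maximum of the Gaussian process $\la\nabla\wtH_N(\bx),\bv\ra$ over $\bx\in\cB_N$ and $\|\bv\|\le1$. By (a) and duality, its standard deviations are at most $\Lambda$, and those of its increments are at most $\Lambda(\|\bv-\bv'\|+\|\bx-\bx'\|/\sqrt N)$. Apply \ref{G3} with the process $\sqrt2\Lambda(\la\bz,\bv\ra+\la\bz',\bx\ra/\sqrt N)$, where $\bz,\bz'$ are independent standard Gaussians in $\R^N$. This gives $\E M\le3\Lambda\sqrt N$. Summing over $k$ proves this bound in general, and also the convergence, since every term vanishes at the origin.

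By \ref{G1}, $M-\E M$ is $\Lambda$-subgaussian. Hence $\E e^{cM^2}\le e^{CN}$, and Jensen's inequality handles $a\le c$.
\end{proof}

\section{Lipschitz Hardness from Integration by Parts}\label{sec:main}

Throughout this section $\cA$ is $\tau$-Lipschitz with $1\le\tau\le\sqrt N$, and $\delta\le2$ is given by \eqref{eq:delta}. We say we are in the \emph{smooth case} if, for some $L$, we have $\Gamma^{(k)}=0$ for $k>L$, and $\cA$ is a function of the coefficients of degree at most $L$ with bounded derivatives of all orders. We then regard $\bg$ as a vector in a finite-dimensional space $\R^m$. The heart of the paper is the following bound.

\begin{proposition}\label{prop:mean}
In the smooth case, $\E H_N(\cA)/N\le\ALG+C\delta^{1/4}$.
\end{proposition}

We prove it in the next three subsections and deduce Theorem~\ref{thm:quant} in Subsection~\ref{subsec:tail}.

\subsection{Correlation Functions}

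Let $X$ be a square-integrable function of $\bg$ with values in a Euclidean space. Define $\kappa_X(t)=\E\la X(\bg),X(\bg')\ra$ for $t$-correlated $(\bg,\bg')$. Thus $\kappa_X(0)=\|\E X\|^2$ and $\kappa_{\cA_s}=\lambda_sN\chi_s$. Given a partition $0=t_0<\dots<t_D=1$, write $\Delta_df=f(t_d)-f(t_{d-1})$.

\begin{lemma}\label{lem:cs}
The function $\kappa_X$ is continuous and nondecreasing. For any two such $X,Y$ with values in the same space, and any partition,
\[
\E\la X,Y\ra\le\sqrt{\kappa_X(0)\kappa_Y(0)}+\sum_{d=1}^D\sqrt{\Delta_d\kappa_X\cdot\Delta_d\kappa_Y}.
\]
\end{lemma}

\begin{proof}
Write $\bg=\sum_{d=1}^D\sqrt{t_d-t_{d-1}}\,\bg^{[d]}$ with independent standard Gaussian $\bg^{[d]}$, and let $X^d=\E[X\mid\bg^{[1]},\dots,\bg^{[d]}]$. Resampling $\bg^{[d+1]},\dots,\bg^{[D]}$ gives a $t_d$-correlated copy of $\bg$, so $\E\|X^d\|^2=\kappa_X(t_d)$. Martingale increments are orthogonal. Therefore $\E\|X^d-X^{d-1}\|^2=\Delta_d\kappa_X$, which proves monotonicity, and
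\[
\E\la X,Y\ra=\la\E X,\E Y\ra+\sum_{d=1}^D\E\la X^d-X^{d-1},Y^d-Y^{d-1}\ra.
\]
Apply Cauchy--Schwarz to each term. Continuity of $\kappa_X$ is clear when $X$ is a bounded continuous function of finitely many coordinates. It follows in general because $L^2$ convergence of $X$ implies uniform convergence of $\kappa_X$.
\end{proof}

In particular, the correlation function of any algorithm is a continuous, coordinatewise nondecreasing map $\vchi:[0,1]\to[0,1]^{\sS}$. To every such map we associate the nondecreasing functions
\begin{equation}\label{eq:zeta}
\zeta_s(t)=t\,\xi^s(\vchi(t)),\qquad s\in\sS.
\end{equation}

\subsection{The Cavity Field}

In this subsection we are in the smooth case. All functions of $\bg\in\R^m$ below are smooth, with derivatives of polynomial growth. For $u:\R^m\to\R^m$, define the Gaussian divergence $\nabla^*u(\bg)=\la\bg,u(\bg)\ra-\Div u(\bg)$. Let $\bg'=t\bg+\sqrt{1-t^2}\,\bg''$. Integrating by parts in $\bg$ with $\bg''$ fixed gives, for $f:\R^m\to\R$,
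\begin{equation}\label{eq:ibp}
\E\big[\nabla^*u(\bg)\,f(\bg')\big]=t\,\E\la u(\bg),\nabla f(\bg')\ra.
\end{equation}
Take $f=\nabla^*u$, for which $\partial_\alpha f=u_\alpha+\nabla^*(\partial_\alpha u)$. To the terms containing $\nabla^*(\partial_\alpha u)$, apply \eqref{eq:ibp} again with the roles of $\bg$ and $\bg'$ exchanged. The result is
\begin{equation}\label{eq:ibp2}
\E\big[\nabla^*u(\bg)\,\nabla^*u(\bg')\big]=t\,\E\la u(\bg),u(\bg')\ra+t^2\,\E\sum_{\alpha,\beta}\partial_\beta u_\alpha(\bg)\,\partial_\alpha u_\beta(\bg').
\end{equation}
The \emph{cavity field} of $\cA$ is the vector $\bZ=(Z_i)_{i\le N}$ given by
\[
Z_i=\nabla^*u^i,\qquad u^i(\bg)=(\partial_i\Psi)(\cA(\bg))\in\R^m.
\]

\begin{lemma}\label{lem:cavity}
We have $\E\bZ=0$ and $\E H_N(\cA)=\E\la\cA,\bh+\bZ\ra$. Moreover, for all $s\in\sS$ and $t\in[0,1]$,
\begin{equation}\label{eq:se}
\left|\frac{\kappa_{\bZ_s}(t)}{\lambda_sN}-\zeta_s(t)\right|\le C\delta.
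\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ibp} with $f=1$, every Gaussian divergence has mean zero. This gives $\E\bZ=0$ and the first equality below. The other two are the chain rule and \eqref{eq:ibp} at $t=1$:
\[
\E\la\bg,\Psi(\cA(\bg))\ra=\E\Div(\Psi\circ\cA)=\sum_i\E\la\nabla\cA_i,u^i\ra=\sum_i\E[\cA_iZ_i].
\]
Adding $\E\la\bh,\cA\ra$ proves the formula for the energy.

To prove \eqref{eq:se}, apply \eqref{eq:ibp2} to $u^i$ and sum over $i\in\cI_s$. Write $\bx=\cA(\bg)$, $\by=\cA(\bg')$ and $\vR=\vR(\bx,\by)$.

\smallskip\noindent\textbf{The first term.}
Applying $\sum_{i\in\cI_s}\partial_{x_i}\partial_{y_i}$ to \eqref{eq:cov} gives
\[
\sum_{i\in\cI_s}\la u^i(\bg),u^i(\bg')\ra=|\cI_s|\,\xi^s(\vR)+R_s\,\partial_s\xi^s(\vR).
\]
The last summand is bounded by $C$. Each coordinate of $\vR$ is a $C\tau/\sqrt N$-Lipschitz function of $(\bg,\bg'')$, so \ref{G1} gives $\E\|\vR-\vchi(t)\|\le C\tau/\sqrt N$. Hence the first term of \eqref{eq:ibp2} contributes $\lambda_sN\zeta_s(t)$, up to an error of at most $CN\delta$.

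\smallskip\noindent\textbf{The second term.}
Let $\bv^j=\nabla\cA_j(\bg)$ and $\bw^l=\nabla\cA_l(\bg')$. These vectors of $\R^m$ have norm at most $\tau$. By the chain rule,
\[
\sum_{i\in\cI_s}\sum_{\alpha,\beta}\partial_\beta u^i_\alpha(\bg)\,\partial_\alpha u^i_\beta(\bg')
=\sum_{i\in\cI_s}\sum_{j,l=1}^N\partial_i\partial_j\Psi_{\bw^l}(\bx)\;\partial_i\partial_l\Psi_{\bv^j}(\by).
\]
By Cauchy--Schwarz in $(i,j,l)$ and Proposition~\ref{prop:deriv}(a), the absolute value of this sum is at most
\[
\Big(\sum_{l=1}^N\|\nabla^2\Psi_{\bw^l}(\bx)\|^2\Big)^{1/2}\Big(\sum_{j=1}^N\|\nabla^2\Psi_{\bv^j}(\by)\|^2\Big)^{1/2}\le N\cdot\frac{\Lambda^2\tau^2}{N}=\Lambda^2\tau^2.
\]
Since $\tau^2\le\tau\sqrt N\le N\delta$, this proves \eqref{eq:se}.
\end{proof}

\subsection{Comparison with the Algorithmic Functional}

Let $\vchi:[0,1]\to[0,1]^{\sS}$ be continuous and nondecreasing, and let $D\ge1$. Choose the partition $0=t_0<\dots<t_D=1$ along which $t+\sum_s\chi_s(t)$ has equal increments. Then all increments of $t$ and of each $\chi_s$ are at most $(r+1)/D$. With $\zeta_s$ as in \eqref{eq:zeta}, define
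\begin{equation}\label{eq:SD}
S_D(\vchi)=\sum_{s\in\sS}\lambda_s\left[h_s\sqrt{\chi_s(0)}+\sum_{d=1}^D\sqrt{\Delta_d\chi_s\cdot\Delta_d\zeta_s}\right].
\end{equation}

\begin{lemma}\label{lem:riemann}
We have $S_D(\vchi)\le\ALG+CD^{-1/2}$.
\end{lemma}

\begin{proof}
Only the values $\vchi(t_d)$ enter \eqref{eq:SD}, so we may assume $\vchi$ is linear on each $[t_{d-1},t_d]$. Parametrize this interval linearly by $\theta\in[0,1]$. Then $\partial_\theta\chi_s=\Delta_d\chi_s\le C/D$ and $|\partial_\theta^2\zeta_s|\le C/D^2$. Thus $\Delta_d\zeta_s\le\partial_\theta\zeta_s+C/D^2$ at every $\theta$, and
\[
\sqrt{\Delta_d\chi_s\cdot\Delta_d\zeta_s}\le\sqrt{\partial_\theta\chi_s\cdot\partial_\theta\zeta_s}+CD^{-3/2}.
\]
Integrate over $\theta$ and sum over $d$ and $s$. This gives $S_D(\vchi)\le J(\vchi)+CD^{-1/2}$, where
\[
J(\vchi)=\sum_{s\in\sS}\lambda_s\left[h_s\sqrt{\chi_s(0)}+\int_0^1\sqrt{\chi_s'(t)\,\zeta_s'(t)}\ \de t\right],\qquad \zeta_s'=\xi^s(\vchi)+t\la\nabla\xi^s(\vchi),\vchi\,'\ra.
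\]

It remains to see that $J(\vchi)\le\ALG$. Consider first a $C^1$ path $\vec\psi:[0,1]\to[0,1]^{\sS}$ with all $\psi_s'>0$ and $\vec\psi(1)=\vec1$. Then $t\mapsto\la\vlam,\vec\psi(t)\ra$ is a $C^1$ diffeomorphism onto an interval $[q_0,1]$. Let $p$ be its inverse and $\Phi=\vec\psi\circ p$. The substitution $t=p(q)$ turns $J(\vec\psi)$ into the expression in \eqref{eq:alg}, so $J(\vec\psi)\le\ALG$.

For our piecewise linear $\vchi$, choose continuous functions $0\le f_{n,s}\le\chi_s'$ which converge to $\chi_s'$ away from the points $t_d$. Set
\[
\chi_{n,s}(t)=\Big(1-\frac1n\Big)\Big(\chi_s(0)+\int_0^tf_{n,s}\Big),\qquad \psi_{n,s}(t)=\chi_{n,s}(t)+t\,(1-\chi_{n,s}(1)).
\]
The path $\vec\psi_n$ is of the kind just treated. It dominates $\vchi_n$ in both value and derivative, and $\xi$ has nonnegative coefficients. Hence $J(\vchi_n)\le J(\vec\psi_n)\le\ALG$. Finally $J(\vchi_n)\to J(\vchi)$ by bounded convergence.
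\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Let $\vchi$ be the correlation function of $\cA$, and take the partition above. Apply Lemma~\ref{lem:cs} with $X=\cA_s$ and $Y=\bh_s+\bZ_s$. Since $\E\bZ=0$, we have $\kappa_Y=h_s^2|\cI_s|+\kappa_{\bZ_s}$ and $\kappa_{\bZ_s}(0)=0$. So Lemma~\ref{lem:cavity} gives
\begin{align*}
\frac{\E H_N(\cA)}N&\le\sum_{s\in\sS}\lambda_s\left[h_s\sqrt{\frac{|\cI_s|}{\lambda_sN}\,\chi_s(0)}+\sum_{d=1}^D\sqrt{\Delta_d\chi_s\,(\Delta_d\zeta_s+C\delta)}\right]\\
&\le S_D(\vchi)+C\sqrt{D\delta}\ \le\ \ALG+CD^{-1/2}+C\sqrt{D\delta}.
\end{align*}
The second line uses $\sum_d\sqrt{\Delta_d\chi_s}\le\sqrt D$ and Lemma~\ref{lem:riemann}. Take $D=\lceil\delta^{-1/2}\rceil$.
\end{proof}

\subsection{Concentration of the Energy}\label{subsec:tail}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Assume first that we are in the smooth case, and let $f(\bg)=\la\bh,\cA(\bg)\ra+\la\bg,\Psi(\cA(\bg))\ra$ be the energy. Then
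\[
\nabla f=\Psi(\cA)+\sum_i\partial_iH_N(\cA)\,\nabla\cA_i.
\]
The Jacobian of $\cA$ has operator norm at most $\tau$, so $\|\nabla f\|\le\Lambda\sqrt N+\tau(\|\bh\|+M)$. By \ref{G2} and Proposition~\ref{prop:deriv}(b),
\[
\E e^{\theta(f-\E f)}\le\E e^{C\theta^2\tau^2(N+M^2)}\le e^{C'\theta^2\tau^2N},\qquad0\le\theta\le c/\tau.
\]
Apply Markov's inequality with $\theta$ a small constant multiple of $\eps/\tau^2$. This gives $\P[f>\E f+\eps N]\le\exp(-c\eps^2N/\tau^2)$. Together with Proposition~\ref{prop:mean}, it proves the theorem in the smooth case.

In general, fix $N$ and let $H_N^L$ be the Hamiltonian with all terms of degree above $L$ removed. Its threshold is at most $\ALG$, because \eqref{eq:alg} is monotone in the coefficients of $\xi$. Average $\cA$ over the coordinates of $\bg$ of degree above $L$, and convolve the result with a smooth probability density supported in a ball of radius $1/L$ about the origin. Both operations preserve the Lipschitz bound and keep the output in the convex set $\cB_N$. So the resulting algorithm $\cA^L$ and the Hamiltonian $H_N^L$ fall under the smooth case, with constants $C,c$ independent of $L$.

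The convolution moves the output by at most $\tau/L$, so $\cA^L\to\cA$ almost surely by martingale convergence. By Proposition~\ref{prop:deriv}(b), $H_N^L\to H_N$ uniformly on $\cB_N$ almost surely. Hence $H_N^L(\cA^L)\to H_N(\cA)$ almost surely. Fatou's lemma gives $\P[H_N(\cA)>a]\le\liminf_L\P[H_N^L(\cA^L)>a]$ for every $a$, which finishes the proof.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extension to Overlap Concentrated Algorithms}\label{sec:oc}

We now prove Theorem~\ref{thm:oc}. The sum $S_D(\vchi)$ appears again, this time as a bound on the energy of a tree. Call $\bx,\by$ \emph{orthogonal} if $\vR(\bx,\by)=\vec0$. A \emph{block rotation} is an orthogonal map of $\R^N$ that preserves each $\R^{\cI_s}$.

\subsection{One Step of the Tree}

Fix an integer $b\ge4$, numbers $0\le t_-\le t_+\le1$, and vectors $\vphi,\vec a\in[0,1]^{\sS}$ with $\vphi+\vec a\in[0,1]^{\sS}$. Put
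\[
e_s=t_+\xi^s(\vphi+\vec a)-t_-\xi^s(\vphi)\ge0.
\]
From independent copies $\wtH^{[0]},\dots,\wtH^{[b]}$ of $\wtH_N$, form $G^0=\sqrt{t_-}\,\wtH^{[0]}$ and $G^n=G^0+\sqrt{t_+-t_-}\,\wtH^{[n]}$ for $1\le n\le b$. For $\bx$ with $\vR(\bx,\bx)=\vphi$, let
\begin{equation}\label{eq:F}
F(\bx)=\max_{\by^1,\dots,\by^b}\ \frac1b\sum_{n=1}^b\big(G^n(\bx+\by^n)-G^0(\bx)\big).
\end{equation}
The maximum is subject to $\vR(\by^n,\by^n)=\vec a$ and to $\bx,\by^1,\dots,\by^b$ being pairwise orthogonal.

\begin{lemma}\label{lem:step}
For $N\ge N_0(b)$,
\[
\frac1N\,\E\max_{\bx}F(\bx)\le\sum_{s\in\sS}\lambda_s\sqrt{a_se_s}+C\sqrt{\frac{\log b}{b}}.
\]
\end{lemma}

\begin{proof}
\textbf{A fixed center.} Fix $\bx$. On the set of $\by$ orthogonal to $\bx$ with $\vR(\by,\by)=\vec a$, consider
\[
X^n(\by)=G^n(\bx+\by)-G^0(\bx)-\la\nabla G^0(\bx),\by\ra.
\]
By \eqref{eq:cov} and its derivatives, this process has covariance $N\omega(\vR(\by,\by'))$, where
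\[
\omega(\vec v)=t_+\xi(\vphi+\vec v)-t_-\xi(\vphi)-t_-\la\nabla\xi(\vphi),\vec v\ra.
\]
The power series $\omega$ has nonnegative coefficients. Thus $|\partial_s\omega|\le\partial_s\omega(\vec a)=\lambda_se_s$ on the box $\prod_{s'}[-a_{s'},a_{s'}]$. By the mean value theorem,
\[
\E\big(X^n(\by)-X^n(\by')\big)^2\le2N\sum_s\lambda_se_s\big(a_s-R_s(\by,\by')\big)=\sum_se_s\|\by_s-\by'_s\|^2.
\]
Apply \ref{G3} with the process $\sum_s\sqrt{e_s}\la\bz_s,\by_s\ra$, where $\bz$ is standard Gaussian. This gives $\E\max X^n\le\sum_s\sqrt{e_s|\cI_s|\lambda_sNa_s}$. By orthogonality $\|b^{-1}\sum_n\by^n\|\le\sqrt{N/b}$, so the linear terms we subtracted contribute at most $CN/\sqrt b$ in expectation. Hence, for $N\ge N_0(b)$,
\[
\E F(\bx)/N\le\sum_s\lambda_s\sqrt{a_se_s}+C/\sqrt b.
\]

\noindent\textbf{All centers.} By \eqref{eq:cov} and orthogonality, the $b$ summands in \eqref{eq:F} are uncorrelated. Their average therefore has variance at most $CN/b$, and \ref{G1} applies to $F(\bx)$ with $L^2=CN/b$. Take a $b^{-1/2}$-net of the unit sphere of each $\R^{\cI_s}$ and scale it by $\sqrt{\lambda_sN\phi_s}$. The nets can be chosen so that their product $\mathcal N$ has at most $(3\sqrt b)^N$ points. The maximal inequality for subgaussian variables gives
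\[
\E\max_{\bx\in\mathcal N}\big(F(\bx)-\E F(\bx)\big)\le CN\sqrt{(\log b)/b}.
\]
For any $\bx$, rotating in one plane per species gives a block rotation $O$ with $O\bx\in\mathcal N$ and $\|O-I\|_{\mathrm{op}}\le b^{-1/2}$. It preserves the constraints in \eqref{eq:F} and moves each point of $\cB_N$ by at most $\sqrt{N/b}$. By Proposition~\ref{prop:deriv}(b), applied to each $G^n$, we get $\E\max_{\bx}F\le\E\max_{\mathcal N}F+CN/\sqrt b$.
\end{proof}

\subsection{From Trees to Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:oc}]
We will choose $D$, $b$ and $\eta$ in this order, depending only on $\eps$ and the model. Let $\vchi$ be the correlation function of $\cA$, and let $(t_d)$ be the partition used in \eqref{eq:SD}.

Consider the rooted $b$-ary tree of depth $D$, with root $\emptyset$ and $K=b^D$ leaves. Write $u\wedge v$ for the depth of the last common ancestor of $u$ and $v$. Set $\bg^{\emptyset}=0$. For $u$ at depth $d\ge1$, obtain $\bg^u$ from the disorder of its parent by adding $\sqrt{t_d-t_{d-1}}$ times a fresh copy of $\bg$. Let $H^u$ and $\wtH^u$ be the Hamiltonians with disorder $\bg^u$. Two leaves $u,v$ then carry $t_{u\wedge v}$-correlated disorders.

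\smallskip\noindent\textbf{Exact trees have low energy.}
Let $\cQ$ be the set of families $(\bx^u)$, indexed by all vertices, with $\vR(\bx^u,\bx^v)=\vchi(t_{u\wedge v})$ for all $u,v$. Equivalently, $\bx^{\emptyset}$ and the increments along the edges are pairwise orthogonal, with self-overlap $\vchi(0)$ for the root and $\Delta_d\vchi$ for an edge ending at depth $d$. In particular $\cQ$ is nonempty for large $N$. Define
\[
W=\max_{\cQ}\ \frac1{KN}\sum_{u\text{ leaf}}H^u(\bx^u).
\]
Telescope each $\wtH^u(\bx^u)$ along the path from the root, where $\wtH^{\emptyset}=0$. The contribution of level $d$ is at most an average of $b^{d-1}$ variables of the form $\max_{\bx}F(\bx)/N$, with $a_s=\Delta_d\chi_s$ and $e_s=\Delta_d\zeta_s$. For the field term, orthogonality places the average of the leaves within $\sqrt{N/b}$ of $\bx^{\emptyset}$, and $\la\bh,\bx^{\emptyset}\ra\le\sum_sh_s\sqrt{|\cI_s|\lambda_sN\chi_s(0)}$. By Lemmas~\ref{lem:step} and~\ref{lem:riemann}, for large $D$, then large $b$, then large $N$,
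\[
\E W\le S_D(\vchi)+CD\sqrt{(\log b)/b}\le\ALG+\eps/3.
\]
The process defining $W$ has variances at most $C/N$, so \ref{G1} gives
\begin{equation}\label{eq:W}
\P[W\ge\ALG+2\eps/3]\le e^{-c\eps^2N}.
\end{equation}

\noindent\textbf{The outputs are close to an exact tree.}
For each leaf $u$ let $\bsig^u=\cA(\bg^u)$. With probability at least $1-K^2\nu$, we have $\|\vR(\bsig^u,\bsig^v)-\vchi(t_{u\wedge v})\|_\infty\le\eta$ for all leaves $u,v$. Suppose this holds, and fix any $(\bx^u)\in\cQ$.

For a species $s$, let $P$ and $Q$ be the $|\cI_s|\times K$ matrices with columns $\bsig^u_s/\sqrt{\lambda_sN}$ and $\bx^u_s/\sqrt{\lambda_sN}$, indexed by the leaves. Then $\|P^\top P-Q^\top Q\|_{\mathrm{op}}\le K\eta$. Take polar decompositions $P=U(P^\top P)^{1/2}$ and $Q=V(Q^\top Q)^{1/2}$, where $U,V$ have orthonormal columns, and an orthogonal matrix $O_s$ with $O_sV=U$. Since the square root is operator monotone,
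\[
\|P-O_sQ\|_{\mathrm{op}}=\big\|(P^\top P)^{1/2}-(Q^\top Q)^{1/2}\big\|_{\mathrm{op}}\le\sqrt{K\eta}.
\]
The $O_s$ form a block rotation $O$. Then $(O\bx^u)\in\cQ$, and $\|\bsig^u-O\bx^u\|\le\sqrt{K\eta N}$ at every leaf.

By Proposition~\ref{prop:deriv}(b), with probability at least $1-Ke^{-N}$ all leaves satisfy $\max_{\cB_N}\|\nabla H^u\|\le C\sqrt N$. Choose $\eta$ so that $C\sqrt{K\eta}\le\eps/3$. Then, outside an event of probability at most $K^2\nu+Ke^{-N}$,
\begin{equation}\label{eq:round}
W\ge\min_{u\text{ leaf}}H^u(\bsig^u)/N-\eps/3.
\end{equation}

\noindent\textbf{All leaves succeed together.}
Say that a leaf $u$ succeeds if $H^u(\bsig^u)/N\ge\ALG+\eps$. The probability $\rho$ of this event is what we wish to bound. For a vertex $v$, let $\rho_v$ be the conditional probability, given $\bg^v$, that a specified leaf below $v$ succeeds. If $v$ has $n$ leaves below it, then all of them succeed with conditional probability at least $\rho_v^n$. This follows by induction from the leaves, using Jensen's inequality and the conditional independence of the $b$ subtrees of $v$. So all $K$ leaves succeed with probability at least $\rho^K$. Comparing with \eqref{eq:W} and \eqref{eq:round},
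\begin{equation}\label{eq:last}
\rho^K\le K^2\nu+Ke^{-N}+e^{-c\eps^2N}.
\end{equation}
Take $K$-th roots. Since $K\ge4$ we have $K^{2/K}\le2$, and the theorem follows for a suitable $c=c(\eps)\le1/K$.
\end{proof}

\end{document}
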